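\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\Head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Separating Hyperplanes Decide\\ Quasi-Static Schedulability of Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-static scheduling compiles communicating processes with data-dependent
branching into one sequential program that runs in bounded memory. In the
Petri net model of Cortadella et al., a schedule is a finite graph of firings
that covers every outcome of every data-dependent choice and can always get
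back to reading input. For general nets, only heuristic searches and necessary
conditions were known. We prove the following.
(1)~Schedulability from a given marking is decidable, and it is
2EXPTIME-complete.
(2)~Doubly exponential buffers always suffice and are sometimes needed. For a
fixed number of places, a schedule can be found in pseudo-polynomial time.
(3)~A net is schedulable from some marking if and only if no hyperplane
obstructs it, in a sense that depends only on the signs of the transition
effects. This problem is coNP-complete, and singly exponential buffers suffice
for it.
The upper bounds are self-contained. They steer the marking with a linear
functional obtained by rounding its current displacement.
\end{abstract}

\section{Introduction}
This paper settles the decidability and the complexity of quasi-static
schedulability for Petri nets. We describe the scheduling problem and its
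model, review what is known and what was open, and then state the results.

\Head{Quasi-static scheduling.}
Embedded software is often specified as a network of processes that
communicate through unbounded buffers, and implemented on one processor with
finite memory. If all production and consumption rates are constant, the whole
execution order can be fixed at compile time~\cite{LM87}. Real programs also
branch on data, and when data values are modelled exactly, bounded-memory
schedulability is undecidable~\cite{Buck93}. Quasi-static scheduling treats the
data-dependent branches as nondeterministic. The compiler fixes the
interleaving of the processes, and only these branches are resolved at run
time~\cite{SLWS99,CKLPW05}.

\Head{The Petri net model.}
Places represent buffers and program locations. The transitions are grouped
into \emph{classes}. A class is either a single operation or the set of
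outcomes of one data-dependent test. The scheduler picks an enabled class, and
the environment picks a transition in it. One distinguished class, the
\emph{await class}, represents reading an input. A schedule must have finitely
many states, and from each of them it must be possible to reach a state that
awaits input~\cite{CKLPW05,LKWDS08}.

\Head{Features of the problem.}
No buffer bound is given in the input, so the search space is infinite. The two
requirements on a schedule also quantify differently over the environment.
Buffers must stay bounded under \emph{all} outcomes. An await state need only
be reachable under \emph{some} outcomes, because a data-dependent loop may run
for arbitrarily long.

\Head{Previous results and open questions.}
Earlier work falls into four groups.
\begin{enumerate}
\item \emph{(Searching for schedules).}
Sgroi et al.~\cite{SLWS99} treat equal-conflict nets, with schedules made of
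cycles through the initial marking. Cortadella et al.~\cite{CKLPW05} treat
general nets. They explore the reachability tree and prune it heuristically, so
a failed search does not show that no schedule exists.

\item \emph{(Refuting schedulability).}
Liu et al.~\cite{LKWS05,LKWDS08} give two necessary conditions that do not
depend on the marking. One is a relation among the choices that is checked by
linear programming. The other concerns the rank of the incidence matrix.

\item \emph{(Returning to a fixed configuration).}
Darondeau et al.~\cite{DGTY10} study communicating processes that must be able
to end each round in a prescribed configuration. They prove undecidability in
general, and decidability when all branching is data-dependent. An await state
prescribes no buffer contents, so their undecidability result does not cover
the problem above.

\item \emph{(Games with counters).}
The closest techniques come from multidimensional energy games and bounding
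games~\cite{BJK10,JLR13,JLS15,CJLS17}. In particular, Jurdzi\'nski, Lazi\'c and
Schmitz~\cite{JLS15} bound the counter values that a player needs if she can
keep them bounded at all. Abdulla et al.~\cite{ACMSS16} decide almost-sure
liveness for one-sided vector addition systems, with no boundedness
requirement. Alur et al.~\cite{AFMT13} prove coNP-completeness of a
continuous-time safety problem in which the scheduler may take arbitrarily
short steps.
\end{enumerate}
To our knowledge, three questions have remained open.
(A)~Is schedulability of general Petri nets decidable, and at what cost?
(B)~How much buffer space can a schedulable net require?
(C)~Is there a structural condition that exactly describes the nets that no
initial marking makes schedulable?

\Head{Our contributions.}
We answer all three. Let $k$ be the number of places and $W$ the largest arc
weight.
\begin{enumerate}
\item \emph{(Hyperplane criterion).}
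A net has a schedulable marking if and only if it has no \emph{obstruction}.
An obstruction is a linear functional that some input increases, and that no
class decreases without also being able to increase it. If there is none, then
$(2kW)^{O(k^2)}$ tokens per place suffice (Section~2: Theorem~\ref{thm:struct}).
The criterion is coNP-complete (Section~2: Theorem~\ref{thm:conp}). This
answers~(C).

\item \emph{(Decidability).}
If a marking is schedulable, then it has a schedule that stays within distance
$(2kW)^{2^{O(k^2\log k)}}$ of it. Schedulability is therefore in 2EXPTIME
(Section~4: Theorem~\ref{thm:upper}). The main step is a bound for finite-state
arenas with integer counters (Section~3: Theorem~\ref{thm:arena}). Its proof
uses the technique of Chatterjee and Velner~\cite{CV17}, related to Blackwell
approachability~\cite{Bla56}, of playing a one-dimensional strategy in each
phase, in a direction chosen from the accumulated weight.

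\item \emph{(Hardness).}
Schedulability is 2EXPTIME-hard (Section~4: Theorem~\ref{thm:lower}), and doubly
exponential buffers are unavoidable (Section~4: Corollary~\ref{cor:buffers}).
Together with the previous item, this answers (A) and~(B).
\end{enumerate}

\section{Petri Nets with a Free Choice of Initial Marking}
This section characterizes the nets that are schedulable from some marking, and
shows that recognizing them is coNP-complete. We first define nets and
schedules.

\Head{Petri nets.}
A net has a set $P$ of $k\ge1$ places and a finite set $T$ of transitions. Each
$t\in T$ has vectors $\pre(t),\post(t)\in\N^P$, and its \emph{effect} is
$\Delta(t)=\post(t)-\pre(t)$. A marking $M\in\N^P$ \emph{enables} $t$ if
$M\ge\pre(t)$, and firing $t$ gives $M+\Delta(t)$. Numbers are written in
binary. We let $W\ge1$ be an integer bound on the entries of all $\pre(t)$ and
$\post(t)$, and put $\rho=2kW$. We write $|\cdot|$ for the Euclidean norm. Thus
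$\rho\ge2$ and $|\Delta(t)|\le\rho$.

\Head{Classes.}
The set $T$ is partitioned into nonempty \emph{classes}. The transitions of a
class have the same vector $\pre$, so they are enabled together. One class $A$
is the \emph{await class}. In~\cite{CKLPW05,LKWDS08} the classes are read off
the conflict structure of the net, and $A$ consists of source transitions,
which have $\pre=0$. Our upper bounds hold for every partition as above. Our
lower bounds use only \emph{plain} nets, defined by three conditions:
\begin{itemize}
\item the classes are the maximal sets of transitions with equal $\pre$;
\item a class with several transitions has a single input place, from which no
other class consumes;
\item $A$ consists of one source transition.
\end{itemize}

\Head{Schedules.}
A \emph{schedule from $M$} is a finite directed graph whose nodes are all
reachable from a root. Each node $u$ carries a marking $\mu(u)$ and a class
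$C(u)$, subject to the following conditions.
\begin{enumerate}
\item The root carries $M$, and each $\mu(u)$ enables the transitions of $C(u)$.
\item The node $u$ has exactly one outgoing edge for each $t\in C(u)$. This edge
leads to a node with marking $\mu(u)+\Delta(t)$.
\item From every node, some node $u$ with $C(u)=A$ is reachable. Such a node is
an \emph{await node}.
\end{enumerate}
The \emph{radius} of the schedule is $\max_u|\mu(u)-M|$. A marking is
\emph{schedulable} if there is a schedule from it. The net is
\emph{structurally schedulable} if some marking is schedulable.

\begin{rem}
One may ask that each of several classes $C_1,\dots,C_m$ be reachable from every
node. This reduces to the definition above. Add places $y_1,\dots,y_m$, and let
each transition of $C_i$ also put a token on $y_i$. Add singleton classes that
discard a token from $y_i$, and a new await transition that takes one token from
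every $y_i$.

A schedule of the old net extends to the new one: discard a token whenever some
$y_i$ holds two, and await whenever all $y_i$ are marked. Conversely, a cycle
through a new await node must use every $C_i$, and no cycle consists of new
transitions only. Contracting the new transitions therefore gives a schedule of
the old net in which every $C_i$ stays reachable.
\end{rem}

\subsection{Hyperplane criterion}
\Head{Obstructions.}
A vector $\lambda\in\R^P$ assigns a price, possibly negative, to a token on each
place. Call $t$ \emph{positive} or \emph{negative} according to the sign of
$\lambda\cdot\Delta(t)$, so that a transition with $\lambda\cdot\Delta(t)=0$ is
neither. We say that $\lambda$ is an \emph{obstruction} if
\begin{enumerate}
\item[(O1)] the await class contains a positive transition, and
\item[(O2)] every class that contains a negative transition also contains a
positive one.
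\end{enumerate}
Under an obstruction, the environment can raise the price of the marking at each
input and never has to lower it.

\Head{Example.}
Let the input put a token on $p$. A data-dependent choice moves it to $a$ or to
$b$, and a last transition consumes one token from each of $a$ and $b$. The
prices $\lambda(p)=1$, $\lambda(a)=2$, $\lambda(b)=-2$ form an obstruction. Now
add two singleton classes that move a token from $a$ to $b$ and from $b$ to $a$.
Then (O2) forces $\lambda(a)=\lambda(b)\le0$, while (O1) forces $\lambda(p)>0$.
Both outcomes of the choice are negative, so no obstruction remains.

\begin{lem}\label{lem:easy}
A net with an obstruction has no schedulable marking.
\end{lem}
\begin{proof}
Suppose that there is a schedule, and let $u$ maximize $\lambda\cdot\mu(u)$. Then
$C(u)$ has no positive transition. By (O1), $u$ is not an await node. By (O2),
$C(u)$ has no negative transition, so all successors of $u$ are again
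maximizers. Hence no await node is reachable from $u$, a contradiction.
\end{proof}

For the converse we would like to use the current displacement $x$ as the price
vector. However, a step $v$ with $x\cdot v$ only slightly negative need not
shorten $x$. We therefore round $x$ to a vector $\lambda$ for which every step is
either exactly neutral or far from neutral.

\smallskip\noindent{\em Notation.}
Let $V\subseteq\Z^k$ be a finite set of vectors of norm at most $N$, where
$N\ge1$. A \emph{flat} is a subspace spanned by a subset of $V$; this includes
$\{0\}$. We write $\pi_L$ for the orthogonal projection onto $L$.

\begin{lem}\label{lem:dist}
Let $L$ be a flat of dimension $j$, let $v\in V\setminus L$, and put $L'=L+\R v$.
The distance $\delta$ from $v$ to $L$ is at least $N^{-j}$. For $x\in\R^k$ and
$\lambda=x-\pi_Lx$, the vector $\pi_{L'}x-\pi_Lx$ has norm $|\lambda\cdot v|/\delta$.
\end{lem}
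\begin{proof}
Choose a basis $b_1,\dots,b_j$ of $L$ from $V$. Then $\delta^2$ is the Gram
determinant of $b_1,\dots,b_j,v$ divided by that of $b_1,\dots,b_j$. The first is
a positive integer. The second is at most $N^{2j}$ by Hadamard's inequality.
Next, put $v'=v-\pi_Lv$. Then $\pi_{L'}x-\pi_Lx=(x\cdot v')v'/\delta^2$, and
$x\cdot v'=\lambda\cdot v$.
\end{proof}

\begin{lem}[Rounding]\label{lem:round}
Let $V$ span a space of dimension $r$, and let
$0<\varepsilon_0<\dots<\varepsilon_r$. For every $x\in\R^k$ there is a flat $L$,
of dimension $j$ say, such that $\lambda=x-\pi_Lx$ satisfies
\[
|x-\lambda|\le\varepsilon_j
\qquad\text{and}\qquad
|\lambda\cdot v|\ge(\varepsilon_{j+1}-\varepsilon_j)N^{-j}
\quad\text{for all }v\in V\setminus L .
\]
\end{lem}
\begin{proof}
Among the flats with $|\pi_Lx|\le\varepsilon_{\dim L}$, take one of largest
dimension. Such flats exist, since $\{0\}$ is one. For $v\in V\setminus L$, the
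flat $L'=L+\R v$ has $|\pi_{L'}x|>\varepsilon_{j+1}$. Hence
$|\pi_{L'}x-\pi_Lx|\ge\varepsilon_{j+1}-\varepsilon_j$, and Lemma~\ref{lem:dist}
gives the claim.
\end{proof}

The next lemma is a form of the perceptron cycling theorem of Block and
Levin~\cite{BL70}. Quantitative versions appear in~\cite{AH05,Har26}. We prove
the bound that we need.

\begin{lem}\label{lem:cycling}
Let $V\subseteq\Z^k$ consist of vectors of norm at most $\rho$. Put $K=3\rho^k$,
and let $\theta\ge\rho^2$. Suppose that $x_0=0$ and $x_{i+1}=x_i+v_i$, where
$v_i\in V$ and $x_i\cdot v_i\le\theta$. Then $|x_i|\le2\theta K^k$ for all $i$.
\end{lem}
\begin{proof}
Put $R_j=2\theta K^j$, and define, with $L$ ranging over the flats,
\[
\Phi(y)=\max_L\bigl(|y-\pi_Ly|^2+R_{\dim L}^2\bigr).
\]
We have $\Phi(y)\ge|y|^2$ and $\Phi(0)\le R_k^2$. So it suffices to show that
$\Phi$ does not increase along the segment from $x_i$ to $x_i+v$, where $v=v_i$.
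Every point $y$ of this segment satisfies $y\cdot v\le\theta+\rho^2\le2\theta$.

Since $\Phi$ is a maximum of finitely many smooth functions, it is enough to show
that every term attaining the maximum at $y$ has nonpositive derivative in
direction $v$. Let $L$ give such a term, and put $j=\dim L$ and
$\lambda=y-\pi_Ly$. The derivative is $2\lambda\cdot v$. It vanishes if $v\in L$,
so assume $v\notin L$. Then $j\le k-1$.

Comparing the term of $L$ with that of $\{0\}$ gives $|\pi_Ly|\le R_j$. Hence
\[
\lambda\cdot v=y\cdot v-(\pi_Ly)\cdot v\le2\theta+\rho R_j<2\rho R_j .
\]
Comparing it with the term of $L+\R v$, and using Lemma~\ref{lem:dist}, gives
$(\lambda\cdot v)^2/\delta^2\ge R_{j+1}^2-R_j^2$. Hence
\[
|\lambda\cdot v|\ge\rho^{1-k}(R_{j+1}-R_j)=\rho^{1-k}(K-1)R_j\ge2\rho R_j .
\]
Together, the two inequalities force $\lambda\cdot v<0$.
\end{proof}

\begin{lem}\label{lem:hard}
Suppose that the net has no obstruction, and put $R^*=2\rho^2(3\rho^k)^{2k}$.
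Every marking $M$ with at least $R^*+W$ tokens on each place has a schedule of
radius at most $R^*$.
\end{lem}
\begin{proof}
Let $V$ be the set of effects. Put $K=3\rho^k$, $\varepsilon_j=\rho K^j$ and
$\theta=\rho^2K^k$. For each $x\in\Z^k$, fix $L$, $j$ and $\lambda$ as given by
Lemma~\ref{lem:round} with $N=\rho$. Every $v\in V$ satisfies
$|x\cdot v-\lambda\cdot v|\le\rho\varepsilon_j$. If $\lambda\cdot v\neq0$, then
$v\notin L$, and so
$|\lambda\cdot v|\ge(K-1)\varepsilon_j\rho^{1-k}\ge2\rho\varepsilon_j$. Therefore
\begin{equation}\label{eq:signs}
\lambda\cdot v\le0\ \Longrightarrow\ x\cdot v\le\theta,
\qquad\qquad
\lambda\cdot v<0\ \Longrightarrow\ x\cdot v\le-\rho^2 .
\end{equation}

We assign a class to $x$. If $A$ has no positive transition for $\lambda$, we
assign $A$. Otherwise (O1) holds, so (O2) fails. We then assign a class that has
a negative transition and no positive one.

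Take as nodes the vectors $x$ reachable from $0$ under this assignment, with
markings $M+x$. By~\eqref{eq:signs} and Lemma~\ref{lem:cycling}, they satisfy
$|x|\le2\theta K^k=R^*$. So there are finitely many of them, and each of their
markings enables all transitions. At a node that is not an await node, the effect
$v$ of a negative transition gives $|x+v|^2\le|x|^2-\rho^2$. This cannot happen
forever along a path, so an await node is reachable from every node.
\end{proof}

Lemmas~\ref{lem:easy} and~\ref{lem:hard} give the criterion.

\begin{thm}\label{thm:struct}
A net is structurally schedulable if and only if it has no obstruction. In that
case, some marking has a schedule in which no place ever holds more than
$(2kW)^{O(k^2)}$ tokens.
\end{thm}

\begin{rem}
A bottom strongly connected component of a schedule is a schedule from each of
its markings. Theorem~\ref{thm:struct} therefore remains true if every node is
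also required to reach the root.
\end{rem}

\subsection{Complexity of the criterion}
\Head{Algorithm.}
Whether $\lambda$ is an obstruction depends only on the signs of the numbers
$\lambda\cdot\Delta(t)$. Whether a given sign pattern is realized is a linear
program, since strict inequalities can be scaled to $\ge1$ or $\le-1$. So the
existence of an obstruction is in NP. For fixed $k$, an arrangement of $|T|$
hyperplanes has only $O(|T|^k)$ sign patterns. They can be listed in polynomial
time by adding one hyperplane at a time.

\Head{The reduction.}
Let $\varphi$ be a 3-CNF formula over $x_1,\dots,x_n$. The net has places
$z,x_1,\dots,x_n$, and two places $f_c,g_c$ for each clause $c$. The await
transition is a source that puts a token on $z$. Each clause $c$ gives two
classes.
\begin{itemize}
\item A single transition $s_c$ takes one token from each of
$z,x_1,\dots,x_n,g_c$, and puts one token on each of $f_c,g_c$.
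\item For each literal of $c$ there is a transition that takes one token from
$f_c$. It puts one token on every $x_i$, except on the variable of the literal.
That variable receives two tokens if the literal is positive, and none otherwise.
\end{itemize}
The net is plain. Write $e_p$ for the unit vector of the place $p$. Firing $s_c$
and then the transition of a literal on $x_i$ has total effect
$-e_z\pm e_{x_i}$, with the sign of the literal.

\begin{lem}\label{lem:sat}
The net has an obstruction if and only if $\varphi$ is satisfiable.
\end{lem}
\begin{proof}
Let $\lambda$ be an obstruction. By (O1), $\lambda(z)>0$. By (O2), $s_c$ is not
negative, and the transition of some literal of $c$ is not negative. For that
literal we get $\pm\lambda(x_i)\ge\lambda(z)>0$. So making $x_i$ true exactly when
$\lambda(x_i)>0$ satisfies $\varphi$.

Conversely, take a satisfying assignment. Put $\lambda(x_i)=2$ for true variables
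and $\lambda(x_i)=-2$ for false ones. Put $\lambda(z)=1$, $\lambda(g_c)=0$ and
$\lambda(f_c)=1+\sum_i\lambda(x_i)$. Then $\lambda\cdot\Delta(s_c)=0$. The await
transition is positive, and so is the transition of each true literal. Hence
$\lambda$ is an obstruction.
\end{proof}

\begin{thm}\label{thm:conp}
Structural schedulability is coNP-complete. Hardness holds for plain nets with arc
weights at most~$2$. For a fixed number of places, the problem is solvable in
polynomial time.
\end{thm}

\section{Finite-State Arenas with Integer Counters}
When the marking is given, a place with few tokens restricts the scheduler and
acts as a finite control. In this section we bound the radius of schedules in the
presence of such a control. The counters range over $\Z$ and are never tested.

\Head{Main difficulties and outline of the proof.}
There are three difficulties.
(a)~The bound must be polynomial in the number of control states, because
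Section~4 applies it repeatedly.
(b)~A change of direction leaves behind the weight of an acyclic path. Such errors
are harmless for long-run averages~\cite{CV17}, but here they must be repaid.
(c)~The environment may stay on cycles that are neutral for the current direction.
The counters must then remain bounded, and the goal must remain reachable.

We handle (c) by induction on dimension. For a direction $\lambda$, the nodes of a
given schedule that are extreme for $\lambda$ solve a smaller problem, in which all
cycles are neutral. We handle (b) by keeping one direction until many strictly
decreasing cycles have been closed. Rounding ensures that their gain exceeds all
errors. Only weights of simple cycles enter the estimates, which gives~(a).

\Head{Arenas.}
An \emph{arena} has a set $Q$ of at most $n$ states, and a finite set of
\emph{actions} at each state. An action has a finite nonempty list of
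\emph{outcomes} $(v,q')$. Here $v\in\Z^k$ is the weight, and the target $q'$ lies
in $Q\cup\{\top\}$, where $\top\notin Q$ is the goal. All weights have norm at most
an integer $\rho\ge2$, and we put $N=n\rho$.

We regard the outcomes as the edges of a directed multigraph. The \emph{rank} of
the arena is the dimension of the space spanned by the weights of its simple
cycles. Every path decomposes into simple cycles and one simple path, and each of
these pieces has at most $n$ edges. So each piece has a weight of norm at most $N$.

\Head{Plans.}
A \emph{plan from $q$} is a finite directed graph whose nodes are all reachable
from a root. Each node $u$ has a state in $Q\cup\{\top\}$ and a position
$\pos(u)\in\Z^k$, subject to the following conditions.
\begin{enumerate}
\item The root has state $q$ and position $0$.
\item A node $u$ with state in $Q$ carries an action of that state. It has exactly
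one edge for each outcome $(v,q')$ of the action. This edge leads to a node with
state $q'$ and position $\pos(u)+v$.
\item A node with state $\top$ is a \emph{leaf}. It has one incoming edge and no
outgoing edge.
\item From every node, some leaf is reachable.
\end{enumerate}
The \emph{radius} of the plan is $\max_u|\pos(u)|$. The part of a plan that is
reachable from a non-leaf node is again a plan, after translating the positions.

An arena is \emph{trim} if every state has a plan. To make an arena trim, delete the
states without a plan, and the actions with an outcome in such a state. No plan uses
what was deleted, and the rank does not increase.

\subsection{Reduction of the rank by a hyperplane}
Let $G$ be a trim arena, and fix one plan from each state. For $\lambda\in\R^k$ put
\[
h(q)=\max\{\lambda\cdot\pos(u): u\text{ is a node with state $q$ in one of these plans}\}.
\]
An action at $q$ is \emph{safe} if $h(q)+\lambda\cdot v\le h(q')$ for all its outcomes
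$(v,q')$ with $q'\in Q$. Such an outcome of a safe action is \emph{tight} if equality
holds, and \emph{slack} otherwise. The \emph{face arena} $G_\lambda$ has the same
states as $G$. It keeps only the safe actions, and it redirects their slack outcomes
to $\top$ without changing the weights.

\begin{lem}\label{lem:face}
(1)~Every state has a plan in $G_\lambda$.
(2)~Let $w$ be the weight of a cycle of $G$ made of outcomes of safe actions. Then
$\lambda\cdot w\le0$, with equality exactly when all its edges are tight.
\end{lem}
\begin{proof}
Call a non-leaf node $u$ of the fixed plans \emph{extreme} if $\lambda\cdot\pos(u)$
equals the value of $h$ at its state. Every state has an extreme node. The action of
an extreme node is safe, by the definition of $h$ at the states of its successors.
Moreover, a non-leaf successor is extreme exactly when the outcome leading to it is
tight.

Start at an extreme node with state $q$, and keep the nodes reachable by tight edges,
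together with their adjacent leaves. Redirect each slack edge to a new leaf, and
translate the positions so that the root is at $0$. From a kept node, follow a path
to a leaf in the original plan. Either this path survives, or its first slack edge
now ends in a leaf. This proves~(1).

For (2), add the inequalities $\lambda\cdot v\le h(q')-h(q)$ around the cycle.
\end{proof}

We use only the existence of $h$. Its values may be very large, and they do not
appear in the estimates below.

\subsection{Steering in phases}
\Head{Parameters.}
Let $G$ be a trim arena of rank $r\ge1$, and let $V$ be the set of weights of its
simple cycles. Throughout this subsection, $B\ge N$ is an integer with the following
property:
\begin{quote}
($*$) In every arena with the same parameters $n,k,\rho$ and rank less than $r$,
every state that has a plan has one of radius at most $B$.
\end{quote}
Put
\[
K=8nBN^k,\qquad \varepsilon_j=\tfrac12K^{j-r}\quad(0\le j\le r),\qquad
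\ell=4K^r,\qquad R=\ell^2B^2 .
\]
Note that $\ell\ge2n$, $R>2N$, and $\varepsilon_j\ell\ge2$ for all $j$.

A \emph{phase} from $(q,x)$ is a finite graph like a plan, with two differences.
Its root has state $q$ and position $x$. Besides leaves, it may have \emph{end
nodes}, which have a state in $Q$ and no outgoing edges. We require that every node
can reach a leaf or an end node, and that the root is not an end node.

\begin{lem}\label{lem:far}
Let $x$ be the weight of a path in $G$, with $|x|\ge R$, and let $q\in Q$. There is a
phase from $(q,x)$ in which every position is within distance $\ell B$ of $x$, and
every end node has a position of norm less than $|x|$.
\end{lem}
\begin{proof}
\emph{The direction.}
Apply Lemma~\ref{lem:round} to the unit vector $\hat x=x/|x|$. This gives $L$, $j$
and $\lambda$, with $|\lambda|\le1$ and $|\hat x-\lambda|\le\varepsilon_j$. The path
decomposition shows that $x$ is within distance $N$ of the span of $V$. As $|x|>2N$,
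the projection of $\hat x$ onto that span has norm greater than
$\frac12=\varepsilon_r$. Hence $j<r$. For every $w\in V\setminus L$ we have
\begin{equation}\label{eq:gap}
|\lambda\cdot w|\ge(K-1)\varepsilon_jN^{-k}\ge4nB\varepsilon_j .
\end{equation}
A simple cycle of $G_\lambda$ is a simple cycle of $G$ with only tight edges. By
Lemma~\ref{lem:face}(2) its weight is orthogonal to $\lambda$, so by~\eqref{eq:gap} the
weight lies in $L$. Thus $G_\lambda$ has rank less than $r$. By
Lemma~\ref{lem:face}(1) and ($*$), every state $p$ has a plan $\Pi_p$ in $G_\lambda$
of radius at most $B$.

\smallskip\noindent\emph{The phase.}
The first layer is a copy of $\Pi_q$, translated to $x$. Consider a leaf of the
current layer that is entered by a slack outcome, whose target in $G$ is $p$. Replace
this leaf by a copy of $\Pi_p$, translated to its position. These copies form the next
layer. Stop after $\ell$ layers. The leaves of the last layer that are entered by slack
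outcomes become end nodes, with their targets in $G$ as states. The result is a phase,
and its positions are within distance $\ell B$ of $x$.

\smallskip\noindent\emph{The end nodes.}
Let an end node have position $x+d$. A path from the root to this node gives a path of
weight $d$ in $G$. That path uses only safe actions and has exactly $\ell$ slack edges.
Decompose it into simple cycles and a simple path. At least
$(\ell-n)/n\ge\ell/(2n)$ of the cycles contain a slack edge. By
Lemma~\ref{lem:face}(2), the weight $w$ of each such cycle has $\lambda\cdot w<0$. So
$w\notin L$, and~\eqref{eq:gap} applies to it. The other cycles have
$\lambda\cdot w=0$. Therefore
\[
\lambda\cdot d\le N-\frac{\ell}{2n}\cdot4nB\varepsilon_j=N-2\varepsilon_j\ell B .
\]
Since $|d|\le\ell B$ and $|\hat x-\lambda|\le\varepsilon_j$, we obtain
\[
\hat x\cdot d\le N-\varepsilon_j\ell B\le N-2B\le-1 .
\]
Hence $|x+d|^2\le|x|^2-2|x|+\ell^2B^2<|x|^2$.
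\end{proof}

\begin{lem}\label{lem:step}
Every state of $G$ has a plan of radius at most $3R$.
\end{lem}
\begin{proof}
Let $x$ be the weight of a path from the given state to a state $q$. We choose one
phase from $(q,x)$. If $|x|\ge R$, we take the \emph{far} phase of
Lemma~\ref{lem:far}. If $|x|<R$, we take the following \emph{near} phase. Since $G$ is
trim, it has a path from $q$ to $\top$ with at most $n$ edges. The phase plays the
actions of this path for as long as the outcomes follow it. Every other outcome leads
to a leaf or to an end node, according to its target. The positions of a near phase
are within distance $N$ of $x$, and its root can reach a leaf.

Start with the phase from the given state and position $0$. Identify each end node
with the root of the chosen phase for its state and position, using a single copy of
each phase. By induction, every phase that is reached starts at a position of norm
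less than $R+N$. So only finitely many phases are reached, and all positions have norm
less than $R+N+\ell B\le3R$.

It remains to check that a leaf is reachable from every node. From any node we can
reach a leaf or the root of a phase. From the root of a far phase we can reach a leaf
or the root of a phase with a smaller value of the integer $|x|^2$. So we eventually
reach a leaf or the root of a near phase, and the latter can reach a leaf.
\end{proof}

We now carry out the induction on the rank.

\begin{thm}\label{thm:arena}
Put $c=2(k+1)(k+4)$. Consider an arena of dimension $k$ with at most $n$ states and
weights of norm at most $\rho$. Every state that has a plan has one of radius at most
$(n\rho)^{c^k}$.
\end{thm}
\begin{proof}
We show by induction on $r\le k$ that radius $N^{c^r}$ suffices for arenas of rank at
most $r$. We may assume that the arena is trim. In rank $0$, every position of a plan
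is the weight of a simple path, so it has norm at most $N$. In rank $r\ge1$, property
($*$) holds with $B=N^{c^{r-1}}$. Since $B\ge N\ge2$, we have $K\le B^{k+5}$ and
$\ell\le B^{2+k(k+5)}$. By Lemma~\ref{lem:step}, there is a plan of radius at most
\[
3\ell^2B^2\le B^{2k^2+10k+8}=B^c=N^{c^r}. \qedhere
\]
\end{proof}

\begin{rem}
For boundedness alone, without the requirement that a leaf stays reachable,
Jurdzi\'nski, Lazi\'c and Schmitz~\cite{JLS15} prove a bound with the better exponent
$O(k^3)$. They also use a hierarchy of subspaces and half-spaces. Encoding the
reachability requirement into their games would be another route to a bound of this
kind. The proof above carries the requirement through the induction directly.
\end{rem}

\section{Petri Nets with a Given Initial Marking}
We now prove that schedulability from a given marking is 2EXPTIME-complete. The upper
bound combines Theorem~\ref{thm:arena} with an induction over the places, in the manner
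of Rackoff~\cite{Rac78} and its adaptations to games~\cite{BJK10,JLS15}.

\subsection{Algorithm for schedulability}
\Head{Relaxed schedules.}
Let $I\subseteq P$. An \emph{$I$-schedule} is defined like a schedule, except that
markings lie in $\N^I\times\Z^{P\setminus I}$ and enabledness is checked only on $I$.
Whether $M$ has an $I$-schedule depends only on the restriction $M|_I$. The
$P$-schedules are the ordinary schedules. With $c$ as in Theorem~\ref{thm:arena}, put
\[
e=c^k,\qquad D_0=\rho^e,\qquad D_i=D_{i-1}^{(2k+2)e}\quad(1\le i\le k).
\]

\begin{lem}\label{lem:rackoff}
If $M$ has an $I$-schedule, then it has one of radius at most $D_{|I|}$.
\end{lem}
\begin{proof}
We use induction on $|I|$. For $I=\emptyset$, take the arena with one state whose
actions are the classes. The outcomes of a class are loops, weighted by the effects of
its transitions. The await class has the \emph{extra} outcome $(0,\top)$. Adding or
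deleting the leaves of extra outcomes converts $\emptyset$-schedules into plans and
back. So Theorem~\ref{thm:arena} gives radius at most $\rho^e$.

Now let $|I|=i\ge1$, and put $D=D_{i-1}$ and $H=D+W$. Call a vector \emph{high} if it
has an entry of at least $H$ on some place of $I$.

\smallskip\noindent\emph{Case 1: $M$ is high.}
Let $p\in I$ satisfy $M(p)\ge H$. An $I$-schedule is also an
$(I\setminus\{p\})$-schedule. By induction, $M$ has an $(I\setminus\{p\})$-schedule of
radius at most $D$. All its markings have at least $W$ tokens on $p$, so it is an
$I$-schedule.

\smallskip\noindent\emph{Case 2: $M$ is not high.}
We build an arena with state set $\{0,\dots,H-1\}^I$. For a state $q$ and a transition
$t$, write $q_t=q+\Delta(t)|_I$. A class $C$ is an action at $q$ if two conditions hold:
\begin{itemize}
\item $q$ enables $C$ on the places of $I$;
\item for each $t\in C$ such that $q_t$ is high, the markings with restriction $q_t$
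have an $I$-schedule.
\end{itemize}
The outcome for $t\in C$ is $(\Delta(t),\top)$ if $q_t$ is high, and $(\Delta(t),q_t)$
otherwise. The await class again has the extra outcome $(0,\top)$. This arena is used
only in the proof, and we never need to compute it.

Take an $I$-schedule from $M$. Redirect each edge into a high marking to a new leaf,
and keep the part reachable from the root. Add a leaf at each remaining await node, and
give a node with marking $M'$ the position $M'-M$. Each class that is used is an action,
because every node of the original $I$-schedule is itself the root of an $I$-schedule.
A path to an await node either survives or is cut at a leaf. So we obtain a plan from
$M|_I$.

By Theorem~\ref{thm:arena}, there is a plan from $M|_I$ of radius at most $(H^k\rho)^e$.
Give each node $u$ of this plan the marking $M+\pos(u)$, and delete the leaves of extra
outcomes. Every other leaf carries a high marking that has an $I$-schedule. By Case~1, we
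can replace that leaf by an $I$-schedule of radius at most $D$.

A path to a leaf of the plan either ends with an extra outcome, which leaves an await
node, or enters one of the inserted schedules. Hence the result is an $I$-schedule from
$M$. As $D\ge\rho\ge2W$, we have $H\le D^2$. The radius is therefore at most
\[
(H^k\rho)^e+D\le D^{(2k+1)e}+D\le D_i . \qedhere
\]
\end{proof}

\Head{Algorithm.}
Given a marking $M_0$ and a bound $D$, start with the set $X$ of markings that differ
from $M_0$ by at most $D$ on each place. A class $C$ is \emph{permitted} at $M\in X$ if
$M$ enables it and $M+\Delta(t)\in X$ for all $t\in C$. Call $M\in X$ \emph{good} if some
sequence of transitions from permitted classes leads from $M$ to a marking at which $A$
is permitted. Replace $X$ by its set of good markings, and repeat until nothing changes.
Accept if $M_0$ remains.

The markings of a schedule from $M_0$ of radius at most $D$ are never removed.
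Conversely, suppose that $M_0$ remains. Assign $A$ to each remaining marking at which it
is permitted. To every other remaining marking, assign the class of the first transition
of a shortest sequence as above. The part reachable from $M_0$ is a schedule. By
Lemma~\ref{lem:rackoff}, the algorithm is thus correct for $D=D_k$.

\Head{Complexity.}
The running time is polynomial in $(2D+1)^k$ and the input size. Since
$e=2^{O(k\log k)}$, we have
\[
D_k=\rho^{\,e((2k+2)e)^k}=(2kW)^{2^{O(k^2\log k)}} .
\]

\begin{thm}\label{thm:upper}
Every schedulable marking has a schedule of radius at most
$(2kW)^{2^{O(k^2\log k)}}$. Schedulability is decidable, and a schedule can be
constructed when one exists, in doubly exponential time. For a fixed number of places,
the time is polynomial in $W$ and the input size.
\end{thm}

\begin{rem}
The schedulable markings form an upward closed set, because a schedule can be translated
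upwards. A schedule of radius at most $D_k$ also stays valid when all entries of the
initial marking above $D_k+W$ are lowered to $D_k+W$. So the minimal schedulable markings
have entries at most $D_k+W$, and all of them can be computed in doubly exponential time.
\end{rem}

\subsection{Hardness of schedulability}
\Head{Alternating vector addition systems.}
Such a system has finitely many states, $d$ counters, and rules of two kinds. A
\emph{unary} rule $q\xrightarrow{u}q'$ has $u\in\Z^d$. A \emph{fork} rule has the form
$q\to q_1\wedge q_2$. A \emph{deduction tree} is a finite tree labelled by pairs $(q,x)$
with $x\in\N^d$. An inner node $(q,x)$ has either one child $(q',x+u)$, by a unary rule,
or two children $(q_1,x)$ and $(q_2,x)$, by a fork rule.

\begin{thm}[Courtois and Schmitz~\cite{CS14}]\label{thm:cs}
The following problem is 2EXPTIME-complete. Given such a system and states $q_0$ and
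$q_f$, decide whether there is a deduction tree with root $(q_0,0)$ in which every leaf
has state $q_f$.
\end{thm}

\Head{The reduction.}
We may assume that no rule leaves $q_f$. The net has a place for each state and each
counter, a place $g_r$ for each rule $r$, a place $f_r$ for each fork rule $r$, and places
$\mathit{clock}$ and $\mathit{req}$. Initially $q_0$ and each $g_r$ hold one token, and all
other places are empty. The classes are as follows.
\begin{itemize}
\item A unary rule $r$, say $q\xrightarrow{u}q'$, gives one transition. It moves a token
from $q$ to $q'$, consumes the negative part of $u$, and produces the positive part of $u$.
It also takes and returns the token on $g_r$.
\item A fork rule $r$, say $q\to q_1\wedge q_2$, gives two classes. The first is one
transition that moves a token from $q$ to $f_r$, and takes and returns the token on $g_r$.
The second has two transitions, which move the token from $f_r$ to $q_1$ and to $q_2$
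respectively.
\item The await transition is a source that puts a token on $\mathit{req}$.
\item A transition $t_f$ takes a token from each of $q_f$ and $\mathit{req}$, and returns
the token on $q_f$.
\end{itemize}
Each transition in the first two items also puts a token on $\mathit{clock}$. The places
$g_r$ keep different rules in different classes, so the net is plain. In every reachable
marking, the state places and the places $f_r$ together hold exactly one token.

\begin{lem}\label{lem:avass}
The initial marking is schedulable if and only if a deduction tree as in
Theorem~\ref{thm:cs} exists.
\end{lem}
\begin{proof}
Given a deduction tree, fire the transitions of its rules along the tree. At each leaf,
attach a cycle that fires the await transition and then $t_f$. This is a schedule.

Conversely, take a schedule, and consider the nodes at which $q_f$ is unmarked. At these
nodes $t_f$ is disabled, and every other transition increases the total number of tokens on
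$\mathit{clock}$ and $\mathit{req}$. So no cycle lies within this set of nodes. Unfold the
schedule from the root, and stop whenever $q_f$ is marked. The result is a finite tree.
Every node of a schedule has a successor, so $q_f$ is marked at all leaves. Contracting the
await edges and the edges that mark a place $f_r$ yields the required deduction tree.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:cs}, with Lemma~\ref{lem:avass}, determine the
complexity.

\begin{thm}\label{thm:lower}
Quasi-static schedulability of Petri nets is 2EXPTIME-complete. Hardness holds for plain
nets in which every class has at most two transitions.
\end{thm}

\begin{cor}\label{cor:buffers}
There is $\alpha>0$ such that, for infinitely many $s$, some schedulable marked net of size
at most $s$ has no schedule of radius at most $2^{2^{s^\alpha}}$.
\end{cor}
\begin{proof}
By the time hierarchy theorem, some language in 2EXPTIME cannot be decided in time
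$O(2^{2^{m/2}})$ on inputs of length $m$. By Theorem~\ref{thm:lower}, it reduces in
polynomial time to schedulability of marked nets of size at most $m^a$, for some integer $a$
and all large $m$. Suppose that the claim fails for $\alpha=1/(2a)$. Then, for large $m$, the
algorithm of Section~4.1 is correct on these nets with
$D=\lceil2^{2^{\sqrt m}}\rceil$. It decides the language in time
$2^{m^{O(1)}2^{\sqrt m}}$, a contradiction.
\end{proof}

\Head{Concluding remarks.}
Quasi-static schedulability is 2EXPTIME-complete when the initial marking is given. It is
coNP-complete when the marking may be chosen, and in that case a single hyperplane certifies
every negative answer. We have not optimized the exponent in Theorem~\ref{thm:upper}. Our
2EXPTIME lower bound uses conflicts that the scheduler resolves, so it leaves open the exact
complexity for equal-conflict nets with a given marking.

\end{document}
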